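\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hz}{\mathcal{H}_0}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The unweighted Kato problem]{The unweighted Kato problem for degenerate elliptic operators: a characterization of the weights}
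\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J70, 35B45, 42B25, 42B37, 47B44}
\keywords{Muckenhoupt weights, degenerate elliptic operators, Kato problem, square functions, Meyers' estimate}

\begin{abstract}
Let $L=-w^{-1}\dv(wB\nabla)$ on $\R^n$, $n\ge2$, where $w\in A_2$ and $B$ is a bounded, complex, uniformly elliptic matrix. Cruz-Uribe, Martell and Rios gave conditions on $w$ that imply the unweighted Kato estimate
\[
\|L^{1/2}f\|_{L^2(\R^n)}\approx\|\nabla f\|_{L^2(\R^n)}.
\]
We characterize the weights for which this estimate holds on the domain of $L^{1/2}$ for every $B$. For $w=|x|^{-\gamma}$, $|\gamma|<n$, it holds for every $B$ if and only if $0\le\gamma\le2$ and $\gamma\ne n/2$; it was known for $0\le\gamma<2n/(n+2)$. The necessity of our conditions comes from a construction of complex coefficients for which a solution concentrates its gradient on a prescribed measurable set.
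\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $w$ be a Muckenhoupt $A_2$ weight on $\R^n$, $n\ge2$. Given $K\ge1$, let $\B(K)$ be the class of measurable complex $n\times n$ matrices $B$ such that
\[
\Re B(x)\xi\cdot\bar\xi\ge K^{-1}|\xi|^2,\qquad |B(x)\xi|\le K|\xi|,\qquad \xi\in\C^n,\ \text{a.e. }x\in\R^n.
\]
We call $B$ uniformly elliptic if it belongs to some $\B(K)$. This paper concerns the square root of the operator $L=-w^{-1}\dv(wB\nabla)$. The domain of $L^{1/2}$ in $L^2(w)$ is the weighted Sobolev space $H^1(w)$, and
\begin{equation}\label{wKato}
\|L^{1/2}f\|_{L^2(w)}\approx\|\nabla f\|_{L^2(w)},\qquad f\in H^1(w).
\end{equation}
For $w\equiv1$ this is the solution of the Kato conjecture by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT}. The general case is due to Cruz-Uribe and Rios \cite{CR}.

In \cite{CMR}, Cruz-Uribe, Martell and Rios asked for which weights one can replace $w\,dx$ by Lebesgue measure in \eqref{wKato}, so that
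\begin{equation}\label{Kato}
C^{-1}\|\nabla f\|_{L^2}\le\|L^{1/2}f\|_{L^2}\le C\|\nabla f\|_{L^2}.
\end{equation}
They proved \eqref{Kato} for $w\in A_1\cap RH_{\frac n2+1}$, and for $w=|x|^{-\gamma}$ when $-\epsilon<\gamma<\frac{2n}{n+2}$, where $\epsilon=\epsilon(n,K)>0$. The same threshold $\frac{2n}{n+2}$ occurs in later work on conical square functions \cite{CMP} and on the regularity problem \cite{ACMP}, and in the second order case of Zhang's theorem on higher order operators \cite{Zh}. We know of no earlier improvement of this threshold, and of no earlier necessary condition.

We give a necessary and sufficient condition. For a ball or cube $D$ write $w_D=w(D)/|D|$, and let $r(D)$ be the radius of a ball. Put $r_w=\inf\{p:w\in A_p\}$. Let $\delta_w$ be the infimum of all $\delta\ge0$ for which there is a constant $C$ with
\[
w_{D'}\le C\Big(\frac{r(D)}{r(D')}\Big)^{\delta}w_D\qquad\text{for all balls }D'\subset D.
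\]
Finally, consider the following weakening of the condition $w\in RH_2$:
\begin{equation}\label{tail}
\min\Big\{\int_Dw^2\,dx,\ \int_{\R^n\setminus2D}w^2\,dx\Big\}\le C_w|D|\,w_D^2\qquad\text{for all balls }D.
\end{equation}

\begin{theorem}\label{main}
Given $w\in A_2$, the following are equivalent, where the norms in \eqref{Kato} are allowed to be infinite.
\begin{enumerate}
\item For every $K$ there is $C=C(n,K,w)$ such that \eqref{Kato} holds for all $B\in\B(K)$ and all $f\in H^1(w)$.
\item For every uniformly elliptic $B$ there is $C=C(n,B,w)$ such that $\|\nabla f\|_{L^2}\le C\|L^{1/2}f\|_{L^2}$ for all $f\in H^1(w)$.
\item $r_w=1$, $\delta_w\le2$, and $w$ satisfies \eqref{tail}.
\end{enumerate}
\end{theorem}

Since $C_c^\infty\subset H^1(w)$, in case (1) the square root extends by density to $H^1(\R^n)$, as in \cite{CMR}. If $w\in RH_s$, then $\delta_w\le n/s$ by H\"older's inequality. Hence the class $A_1\cap RH_{\frac n2+1}$ can be enlarged to $A_1\cap RH_{\max\{2,n/2\}}$. Theorem~\ref{power} below shows that this exponent cannot be lowered.

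For a given operator the first two conditions in (3) can be relaxed. Let $q_+(L)$ be the supremum of those $q$ for which $t\nabla e^{-t^2L}$ is uniformly bounded on $L^q(w)$. By \cite{CMR}, $q_+(L)>2$.

\begin{theorem}\label{fixed}
There is $\epsilon=\epsilon(n,K,[w]_{A_2})>0$ such that the following holds. If $B\in\B(K)$, $r_w<q_+(L)/2$, $\delta_w<2+\epsilon$, and $w$ satisfies \eqref{tail}, then \eqref{Kato} holds for all $f\in H^1(w)$.
\end{theorem}

This contains the most general Kato estimate of \cite{CMR}, Theorem~11.11 there, whose hypotheses imply $r_w<q_+(L)/2$, $w\in RH_2$ and $\delta_w<2$.

\begin{theorem}\label{power}
Let $w=|x|^{-\gamma}$, $-n<\gamma<n$.
\begin{enumerate}
\item There is $\epsilon=\epsilon(n,K)>0$ such that \eqref{Kato} holds for all $B\in\B(K)$ and $f\in H^1(w)$ whenever
\[
-\epsilon<\gamma<2+\epsilon,\qquad\gamma\ne n/2.
\]
\item If $\gamma<0$, $\gamma>2$ or $\gamma=n/2$, there is a uniformly elliptic $B$ for which \eqref{Kato} fails, even on $C_c^\infty$. When $\gamma=n/2$ one can take $B=I$.
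\end{enumerate}
\end{theorem}

\begin{remark}
For general weights, our proof of necessity uses (2) on all of $H^1(w)$. We characterize the weaker property that \eqref{Kato} holds on $C_c^\infty$ only for power weights. The necessity proof also uses complex coefficients, and we make no claim of sharpness among real matrices.
\end{remark}

In \cite{CMR}, Lebesgue measure is written as $w^{-1}dw$ and the weighted theory of Auscher and Martell is applied. This needs a reverse H\"older condition on $w$. We instead pass through a conical square function whose norm only sees averages of $w$. Such square functions are studied in \cite{AHM,CMP}, and we use a form of the tent space decomposition of \cite{CMS}. When $w\in RH_2$, the condition $\delta_w\le2$ is a limiting form of the balance condition of Chanillo and Wheeden \cite{CW} for the pair $w^2,w$. Weights outside $RH_2$ can occur because $L^{1/2}f$ then has a vanishing moment. The corresponding phenomenon for the Hilbert transform and for Hardy spaces was found in \cite{Ad,SW}.

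The main step in the converse is Theorem~\ref{conc}. It says that, for large $K$, a solution can place a proportion $\gtrsim|E|^\eta$ of its energy on any given subset $E$ of the unit ball, with $\eta$ as small as we like. We first build a gradient and a flux and then read off the coefficients, as is done in convex integration \cite{AFS,SU}. Here, however, both the weight and the set are given in advance. The explicit matrices in Theorem~\ref{power} are of the type introduced by Frehse \cite{Fr} and used in \cite{HMM} to show the sharpness of $L^p$ ranges when $w\equiv1$.

The paper is organized as follows. Section~\ref{s:prelim} lists the known results that we use. Section~\ref{s:square} contains three square function estimates. In Section~\ref{s:suff} we deduce Theorem~\ref{fixed} and the implication (3)$\Rightarrow$(1) of Theorem~\ref{main}. Section~\ref{s:conc} constructs the concentrating solutions, and Section~\ref{s:nec} uses them to prove (2)$\Rightarrow$(3). The implication (1)$\Rightarrow$(2) is trivial. Power weights are treated in Section~\ref{s:power}.

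\section{Preliminaries}\label{s:prelim}

Throughout, $w\in A_2$ and $dw=w\,dx$. The space $L^2$ is taken with respect to Lebesgue measure. Adjoints refer to the inner product $\av{f,g}=\int f\bar g\,dw$. We write
\[
g_{E,w}=\frac1{w(E)}\int_Eg\,dw,\qquad \av{g}_{q,E}=\Big(\frac1{w(E)}\int_E|g|^q\,dw\Big)^{1/q}.
\]
The Hardy--Littlewood maximal operators for $dx$ and $dw$ are $M$ and $M_w$. For a real number $a$, $a_\pm=\max\{\pm a,0\}$.

\subsection*{Weights}
We refer to \cite{Duo} for the classes $A_p$ and $RH_s$. The measure $dw$ is doubling, and $w\in RH_{1+\sigma}$ for some $\sigma=\sigma(n,[w]_{A_2})\in(0,1]$. The operator $M$ and the Calder\'on--Zygmund operators are bounded on $L^2(w)$ and $L^2(w^{-1})$. If $w\in A_{q/p}$, then for all cubes $Q$,
\begin{equation}\label{Ap}
\Big(\frac1{|Q|}\int_Q|g|^p\,dx\Big)^{1/p}\lesssim\av{g}_{q,Q}.
\end{equation}
The space $H^1(w)$ consists of the $f\in L^2(w)$ with $\nabla f\in L^2(w)$, and $C_c^\infty$ is dense in it. On a ball or cube $D$ of diameter $r$ we have the Poincar\'e--Sobolev inequality \cite{FKS}
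\begin{equation}\label{Sob}
\av{f-f_{D,w}}_{\frac{2n}{n-1},D}\lesssim r\av{\nabla f}_{2,D}.
\end{equation}

Translating, dilating, and multiplying $w$ by a constant change neither $[w]_{A_2}$ nor the constants in \eqref{Kato}. A ball $D$ is \emph{normalized} if it is the unit ball and $w_D=1$. Any ball can be normalized by these operations, and then $\int_{9D}(w+w^{-1})\,dx\lesssim1$.

\subsection*{Degenerate elliptic operators}
For $B\in\B(K)$, $L$ is the maximal accretive operator on $L^2(w)$ defined by the form $\av{B\nabla f,\nabla g}$ on $H^1(w)$. It is injective and has a bounded $H^\infty$ calculus, and $L^*$ corresponds to $B^*\in\B(K)$. The constants in \eqref{wKato} depend only on $n$, $K$ and $[w]_{A_2}$. The Gaffney estimate
\[
\|\one_Fe^{-t^2L}(\one_Eg)\|_{L^2(w)}\lesssim e^{-c\,d(E,F)^2/t^2}\|g\|_{L^2(w)}
\]
holds for all closed sets $E,F$. See \cite[Section~2]{CMR} for these facts. Put
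\[
\Psi_t=t^2Le^{-t^2L},\qquad \Theta_t=(t\nabla e^{-t^2L^*})^*B=(t^2L)^{1/2}e^{-t^2L}\big(\nabla(L^*)^{-1/2}\big)^*B.
\]
Then $\Psi_tf=t\,\Theta_t\nabla f$ for $f\in H^1(w)$. The functional calculus and \eqref{wKato} give
\begin{equation}\label{theta}
\int_0^\infty\|\Theta_tg\|_{L^2(w)}^2\frac{dt}t\lesssim\|g\|_{L^2(w)}^2.
\end{equation}
They also give, for $f\in H^1(w)$ and with convergence in $L^2(w)$,
\begin{equation}\label{repr}
L^{1/2}f=c_1\int_0^\infty\Psi_t(t^{-1}\Psi_tf)\frac{dt}t,\qquad
\nabla f=c_2\int_0^\infty t\nabla\Psi_t(\Psi_tL^{1/2}f)\frac{dt}t.
\end{equation}

\subsection*{Off-diagonal estimates}
The triadic grid centered at $x_0$ is
\[
\D=\big\{x_0+3^k\big(m+[-\tfrac12,\tfrac12)^n\big):k\in\mathbb Z,\ m\in\mathbb Z^n\big\}.
\]
The choice of $x_0$ matters only in Section~\ref{s:suff}. Let $\D_t$ consist of the $Q\in\D$ whose side length satisfies $\ell(Q)/3<t\le\ell(Q)$. We call a family of linear operators $\{T_t\}_{t>0}$ \emph{$q$-local} if
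\[
\av{T_tg}_{q,Q}\le C\sum_{Q'\in\D_t}e^{-c\,d(Q,Q')/t}\av{g}_{2,Q'},\qquad Q\in\D_t.
\]
This follows from $L^2(w)$--$L^q(w)$ off-diagonal estimates on balls in the sense of \cite{CMR}. By doubling, the adjoint of a $2$-local family is $2$-local. If $T_t$ is $q$-local and $S_t$ is $2$-local, then $T_tS_t$ is $q$-local. A $2$-local operator acts on bounded functions by summing over cubes.

\begin{prop}\label{known}
Let $B\in\B(K)$ and $2\le q<q_+(L)$.
\begin{enumerate}
\item The families $e^{-t^2L}$, $\Psi_t$, $t\nabla e^{-t^2L}$ and $t\nabla\Psi_t$ are $q$-local.
\item $\nabla L^{-1/2}$ is bounded on $L^q(w)$.
\item If $\varphi(z)=z^me^{-z/2}$, $m>0$, then
\[
\Big\|\int_0^\infty\varphi(t^2L)G_t\frac{dt}t\Big\|_{L^q(w)}\lesssim\Big\|\Big(\int_0^\infty|G_t|^2\frac{dt}t\Big)^{1/2}\Big\|_{L^q(w)}.
\]
\end{enumerate}
There is $q_0=q_0(n,K,[w]_{A_2})>2$ such that $q_0<q_+(L)$ for all $B\in\B(K)$. For $q\le q_0$ the constants above are uniform over $B\in\B(K)$ and over weights with a given bound for $[w]_{A_2}$.
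\end{prop}

Part (1) is contained in \cite[Propositions~3.1 and~7.1, Corollary~3.4]{CMR}, and (2) is \cite[Proposition~9.1]{CMR}. Part (3) is dual to the square function estimate for $L^*$ on $L^{q'}(w)$, which follows from \cite[Proposition~4.3]{CMR} and \cite[Section~6]{CDMY}. The last assertion comes from the quantitative argument in \cite[Section~8]{CMR}.

In particular $\Theta_t$ is $2$-local. Applying $\Psi_t=t\,\Theta_t\nabla$ to cutoff functions shows that $\Psi_t1=0$.

\section{Square function estimates}\label{s:square}

We use the following two norms, which are dual to each other under $\av{\cdot,\cdot}$:
\[
\|g\|_{X_t}^2=\sum_{Q\in\D_t}\frac1{w_Q}\int_Q|g|^2dw=\sum_{Q\in\D_t}|Q|\av{g}_{2,Q}^2,\qquad
\|g\|_{X_t^*}^2=\sum_{Q\in\D_t}w_Q\int_Q|g|^2dw.
\]
Comparable values of $t$ give equivalent norms. By Schur's test and doubling, a $2$-local family $T_t$ is uniformly bounded on $X_t$ and on $X_t^*$. For a function $F_t(x)$ on $\R^{n+1}_+$ put
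\[
\|F\|_\T^2=\int_0^\infty\|F_t\|_{X_t}^2\frac{dt}t.
\]
For $Q\in\D$ let $\Delta_Qh=\sum_Ph_{P,w}\one_P-h_{Q,w}\one_Q$, where $P$ runs over the children of $Q$.

Fix $K$ and put $m_0=(q_0/2)'$. Choose $\epsilon\in(0,\frac12)$ so that $(2+\epsilon)(1-\sigma/m_0)<2$. This is the number $\epsilon$ of Theorem~\ref{fixed}. In this section $B\in\B(K)$.

\begin{prop}\label{grad}
If $\delta_w<2+\epsilon$, then $\|t^{-1}\Psi_tf\|_\T\lesssim\|\nabla f\|_{L^2}$ for $f\in H^1(w)$.
\end{prop}

\begin{prop}\label{haar}
If $\delta_w<2+\epsilon$, then $\|\Psi_th\|_\T^2\lesssim\sum_{Q\in\D}\|\Delta_Qh\|_{L^2}^2$ for $h\in L^2(w)$.
\end{prop}

\begin{prop}\label{synth}
Suppose that $r_w<q_+(L)/2$, and let $T_t=\Psi_t$ or $T_t=t\nabla\Psi_t$. Then for $F\in L^2(dw\,dt/t)$,
\[
\Big\|\int_0^\infty T_tF_t\frac{dt}t\Big\|_{L^2}\lesssim\|F\|_\T.
\]
\end{prop}

The hypothesis on $\delta_w$ enters through the next lemma.

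\begin{lemma}\label{gain}
If $\delta_w<2+\epsilon$, there is $a\in(0,1)$ such that for $s\le t$ and $Q\in\D_t$,
\begin{equation}\label{gain1}
\|g\one_Q\|_{X_s^*}^2\lesssim(t/s)^{2-2a}\,w_Q\,w(Q)\av{g}_{q_0,Q}^2.
\end{equation}
Consequently, if $T_t$ is $q_0$-local and $s\le t$, then
\begin{equation}\label{gain2}
\|T_tg\|_{X_s^*}\lesssim(t/s)^{1-a}\|g\|_{X_t^*},\qquad\|T_t^*g\|_{X_t}\lesssim(t/s)^{1-a}\|g\|_{X_s}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=w_P/w_Q$ on each $P\in\D_s$ contained in $Q$. Then $\omega\lesssim(t/s)^{2+\epsilon}$. Since $w\in RH_{1+\sigma}$,
\[
\frac1{w(Q)}\int_Q\omega^\sigma dw=\sum_P\Big(\frac{w_P}{w_Q}\Big)^{1+\sigma}\frac{|P|}{|Q|}\lesssim1.
\]
Hence $\av{\omega}_{m_0,Q}\lesssim(t/s)^{(2+\epsilon)(1-\sigma/m_0)}$. The left side of \eqref{gain1} is $w_Q\int_Q|g|^2\omega\,dw$, so \eqref{gain1} follows from H\"older's inequality. Summing over $Q$ and using Schur's test gives the first estimate in \eqref{gain2}. The second is its dual.
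\end{proof}

\begin{proof}[Proof of Proposition~\ref{grad}]
Assume that $\nabla f\in L^2$. Let $P_t$ be convolution with $t^{-n}\phi(\cdot/t)$, where $\phi\in C_c^\infty$ is radial and $\int\phi=1$. Put
\[
\alpha(s)^2=\sum_{Q\in\D_s}|Q|\sup_Q\big(|\partial_sP_sf|^2+|s\nabla^2P_sf|^2\big).
\]
Both functions on the right are convolutions of $\nabla f$ with dilates of test functions of integral zero. The Sobolev embedding on each cube and Plancherel's theorem therefore give $\int_0^\infty\alpha(s)^2\,ds/s\lesssim\|\nabla f\|_{L^2}^2$.

We have $f-P_tf=-\int_0^t\partial_sP_sf\,ds$ in $L^2(w)$, and $\|\partial_sP_sf\|_{X_s}\le\alpha(s)$. By \eqref{gain2} with $T_t=\Psi_t^*$,
\[
\|t^{-1}\Psi_t(f-P_tf)\|_{X_t}\lesssim\int_0^t\Big(\frac st\Big)^a\alpha(s)\frac{ds}s.
\]
Hardy's inequality gives the required bound for this part.

It remains to treat $t^{-1}\Psi_tP_tf=\Theta_t\nabla P_tf$, for which we use the usual principal part approximation (cf.\ \cite{AHLMT}). For $Q\in\D_t$ let $\xi_{Q,t}$ be the value of $\nabla P_tf$ at the center of $Q$. By $2$-locality and integration along segments,
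\[
\av{\Theta_t(\nabla P_tf-\xi_{Q,t})}_{2,Q}\lesssim\sum_{Q'\in\D_t}e^{-c\,d(Q,Q')/t}\sup_{Q'}|t\nabla^2P_tf|.
\]
So this term contributes at most $C\alpha(t)$ to the $X_t$ norm.

Let $\gamma_t=(\Theta_te_1,\dots,\Theta_te_n)$ and $\beta_Q=\int_{\ell(Q)/3}^{\ell(Q)}\av{\gamma_t}_{2,Q}^2\,dt/t$. Since $|\xi_{Q,t}|\lesssim\inf_QM(\nabla f)$, what is left to estimate is
\begin{equation}\label{carl}
\sum_{Q\in\D}\beta_Q|Q|\inf_QM(\nabla f)^2.
\end{equation}
Fix $R\in\D$. Apply \eqref{theta} to $e_j\one_{3R}$, and $2$-locality to the rest of $e_j$. This gives $\sum_{Q\subset R}\beta_Qw(Q)\lesssim w(R)$. Therefore
\[
\int_R\Big(\sum_{Q\subset R}\beta_Q\one_Q\Big)^2dw\le2\sum_{Q\subset R}\beta_Q\sum_{Q'\subset Q}\beta_{Q'}w(Q')\lesssim w(R).
\]
By \eqref{Ap} with $p=1$ and $q=2$, we get $\sum_{Q\subset R}\beta_Q|Q|\lesssim|R|$. Carleson's lemma now bounds \eqref{carl} by $C\|M(\nabla f)\|_{L^2}^2\lesssim\|\nabla f\|_{L^2}^2$.
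\end{proof}

\begin{proof}[Proof of Proposition~\ref{haar}]
For $s\in3^{\mathbb Z}$ let $h_s=\sum_{Q\in\D_s}\Delta_Qh$. Then $h=\sum_sh_s$ in $L^2(w)$. Since $h_s$ is constant on the cubes of $\D_{s/3}$, we have $\|h_s\|_{X_s}\approx\|h_s\|_{L^2}$. By Schur's test it suffices to prove that
\begin{equation}\label{ao}
\|\Psi_th_s\|_{X_t}\lesssim\min\big\{(s/t)^a,(t/s)^{1/2}\big\}\|h_s\|_{L^2}.
\end{equation}

Let $s<3t$. Each $\Delta_Qh$ has $dw$-integral zero. By \eqref{Sob} and \eqref{gain2} with $T_t=t\nabla\Psi_t^*$,
\[
|\av{h_s,\Psi_t^*g}|\lesssim s\|h_s\|_{X_s}\|\nabla\Psi_t^*g\|_{X_s^*}\lesssim(s/t)^a\|h_s\|_{X_s}\|g\|_{X_t^*}.
\]
This gives \eqref{ao} by duality.

Let $s\ge3t$, and let $c_P$ be the value of $h_s$ on $P\in\D_{s/3}$. If $Q\in\D_t$ is contained in $P$, then $\Psi_t1=0$ and $2$-locality give
\[
\av{\Psi_th_s}_{2,Q}=\av{\Psi_t(h_s-c_P)}_{2,Q}\lesssim e^{-c\,d(Q,\partial P)/t}\sum_{P'\in\D_{s/3}}e^{-c\,d(P,P')/s}|c_{P'}|.
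\]
Since $\sum_{Q\subset P}|Q|e^{-2c\,d(Q,\partial P)/t}\lesssim(t/s)|P|$, we again obtain \eqref{ao}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{synth}]
Write $\Pi F=\int_0^\infty T_tF_t\,dt/t$. By Proposition~\ref{known}, $\Pi$ is bounded from $L^2(dw\,dt/t)$ to $L^2(w)$. By Fatou's lemma we may therefore assume that $F$ is supported in finitely many boxes $W_Q=Q\times(\ell(Q)/3,\ell(Q)]$. Put
\[
a_Q^2=\int_{\ell(Q)/3}^{\ell(Q)}\av{F_t}_{2,Q}^2\frac{dt}t,\qquad\A F=\Big(\sum_Qa_Q^2\one_Q\Big)^{1/2}.
\]
Then $\|\A F\|_{L^2}=\|F\|_\T$. Choose $2<p<q<q_1<q_+(L)$ with $w\in A_{q/p}$.

We first show that
\begin{equation}\label{Lq}
\|\Pi F\|_{L^q(w)}\lesssim\|\A F\|_{L^q(w)}.
\end{equation}
Let $G_t=e^{-t^2L/2}F_t$. Then $T_tF_t$ equals $\varphi(t^2L)G_t$ with $\varphi(z)=ze^{-z/2}$, or $\nabla L^{-1/2}\varphi(t^2L)G_t$ with $\varphi(z)=z^{3/2}e^{-z/2}$. By Proposition~\ref{known} it is enough to bound $\int_0^\infty|G_t|^2dt/t$ in $L^{q/2}(w)$. Let $g\ge0$ and $m=(q_1/2)'$. H\"older's inequality and $q_1$-locality give
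\begin{align*}
\int_0^\infty\!\!\int|G_t|^2g\,dw\frac{dt}t
&\lesssim\sum_{\ell(Q)=\ell(Q')}e^{-c\,d(Q,Q')/\ell(Q)}a_{Q'}^2\,w(Q)\av{g}_{m,Q}\\
&\lesssim\int(\A F)^2M_w(g^m)^{1/m}dw.
\end{align*}
Since $m<(q/2)'$, \eqref{Lq} follows by duality.

Next suppose that $\A F\le1$ and that $a_Q=0$ unless $Q\subset S$, for some $S\in\D$. We claim that for $S'\in\D$ with $\ell(S')=\ell(S)$,
\[
\av{\Pi F}_{q,S'}\lesssim e^{-c\,d(S,S')/\ell(S)}.
\]
If $d(S,S')=0$, this follows from \eqref{Lq}. Otherwise $d(S,S')\ge\ell(S)$. By $q$-locality and $a_Q\le1$, the range $\ell/3<t\le\ell$ then contributes at most $Ce^{-c\,d(S,S')/\ell}$, and we sum over the triadic $\ell\le\ell(S)$. The claim, \eqref{Ap} and H\"older's inequality give
\begin{equation}\label{atom}
\int|\Pi F||g|\,dx\lesssim|S|\inf_SM(|g|^{p'})^{1/p'}.
\end{equation}

For general $F$, let $\mathcal F_k$ be the family of cubes $Q$ with $a_Q\ne0$ and $4^{k-1}<\sum_{Q'\supseteq Q}a_{Q'}^2\le4^k$. The maximal cubes $S$ of $\mathcal F_k$ are disjoint and lie in $\{\A F>2^{k-1}\}$. Let $F^{k,S}$ be the restriction of $F$ to the boxes $W_Q$ with $Q\in\mathcal F_k$ and $Q\subset S$. Then $\A F^{k,S}\le2^k$ everywhere, and $F=\sum_{k,S}F^{k,S}$. By \eqref{atom},
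\begin{align*}
\int|\Pi F||g|\,dx&\lesssim\sum_k2^k\int_{\{\A F>2^{k-1}\}}M(|g|^{p'})^{1/p'}dx\\
&\lesssim\int\A F\,M(|g|^{p'})^{1/p'}dx\lesssim\|F\|_\T\|g\|_{L^2},
\end{align*}
because $p'<2$.
\end{proof}

\section{Unweighted Kato estimates}\label{s:suff}

To use Proposition~\ref{haar} we need the inequality
\begin{equation}\label{mart}
\sum_{Q\in\D}\|\Delta_Qh\|_{L^2}^2\lesssim\|h\|_{L^2}^2.
\end{equation}
We recall its classical local form. Suppose that $P\in\D$ and that
\begin{equation}\label{good}
\int_Qw^2\,dx\le C|Q|w_Q^2
\end{equation}
for all triadic $Q\subset P$. Then $w^{-1}$ is an $A_2$ weight for the triadic filtration of $(P,dw)$. Martingale transforms are thus bounded on $L^2(P,w^{-1}dw)$; see for instance \cite{TTV}. Averaging over signs gives
\begin{equation}\label{martloc}
\sum_{Q\subset P}\|\Delta_Qh\|_{L^2}^2\lesssim\int_P|h|^2dx.
\end{equation}

\begin{lemma}\label{dich}
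Suppose that $w$ satisfies \eqref{tail}. For a suitable center $x_0$ of the grid, one of the following holds.
\begin{enumerate}
\item $w\in RH_2$, and \eqref{mart} holds for all $h\in L^2(w)\cap L^2$.
\item $w^2$ is integrable outside a ball, $w(\{|x|<R\})=o(R^{n/2})$ as $R\to\infty$, and \eqref{mart} holds for all $h\in L^2(w)\cap L^2$ with $\int h\,dw=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a ball $D$ \emph{heavy} if $\int_Dw^2>C_w|D|w_D^2$. If there is no heavy ball, (1) follows from \eqref{martloc}. So assume that there is one. By \eqref{tail}, every heavy ball satisfies
\begin{equation}\label{heavy}
\int_{\R^n\setminus2D}w^2\,dx<\int_Dw^2\,dx.
\end{equation}
Hence the doubles of any two heavy balls intersect. Let $r_0$ be the infimum of the radii of heavy balls. If $r_0>0$, let $x_0$ be the center of a heavy ball of radius less than $2r_0$. If $r_0=0$, the centers of heavy balls with radii tending to zero converge, and we let $x_0$ be the limit. In both cases $x_0\in6D$ for every heavy $D$.

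Let $Q_k\in\D$ be the cube of side $3^k$ centered at $x_0$. Call $Q_k$ \emph{large} if $3^k>100r_0$. Every other cube $Q\in\D$ either satisfies $d(x_0,Q)\ge\ell(Q)/2$ or has side at most $100r_0$. It is therefore covered by boundedly many balls of comparable size that are not heavy, and so it satisfies \eqref{good}. The maximal cubes $P$ among these partition $\R^n$ up to a null set. By \eqref{martloc} and \eqref{good},
\[
\sum_P\Big(|P||h_{P,w}|^2+\sum_{Q\subset P}\|\Delta_Qh\|_{L^2}^2\Big)\lesssim\|h\|_{L^2}^2.
\]
Each child of a large cube is either large or one of the cubes $P$. So it remains to bound the sum of $|Q_k||h_{Q_k,w}|^2$ over the large cubes.

Let $Q_k$ be large, and let $D^*$ be the ball of radius $3^k/4$ centered at $x_0$. There is a heavy ball $D$ with $r(D)<3^k/100$, and $D\subset D^*$. So \eqref{heavy} holds for $D^*$ as well. The minimum in \eqref{tail} for $D^*$ is then the second term, and $2D^*\subset Q_k$. With doubling and the Cauchy--Schwarz inequality we get
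\[
\tau_k:=\int_{\R^n\setminus Q_k}w^2\,dx\lesssim\frac{w(Q_k)^2}{|Q_k|}\lesssim\int_{Q_{k+1}\setminus Q_k}w^2\,dx=\tau_k-\tau_{k+1}.
\]
Thus $\tau_k<\infty$, $\tau_{k+1}\le\theta\tau_k$ for some $\theta<1$, and $w(Q_k)^2=o(|Q_k|)$. If $\int h\,dw=0$, then
\[
|Q_k|^{1/2}|h_{Q_k,w}|\lesssim\tau_k^{-1/2}\int_{\R^n\setminus Q_k}|h|w\,dx\le\sum_{j\ge k}\theta^{(j-k)/2}\|h\|_{L^2(Q_{j+1}\setminus Q_j)}.
\]
Young's inequality completes the proof of (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Use the grid of Lemma~\ref{dich}. Let $f\in H^1(w)$ and $h=L^{1/2}f$. By \eqref{repr} and Propositions~\ref{synth} and~\ref{grad},
\[
\|h\|_{L^2}\lesssim\|t^{-1}\Psi_tf\|_\T\lesssim\|\nabla f\|_{L^2}.
\]
For the converse, assume that $h\in L^2$. By \eqref{repr} and Propositions~\ref{synth} and~\ref{haar},
\[
\|\nabla f\|_{L^2}^2\lesssim\|\Psi_th\|_\T^2\lesssim\sum_Q\|\Delta_Qh\|_{L^2}^2.
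\]
It remains to check that $\int h\,dw=0$ in case (2) of Lemma~\ref{dich}. In that case $h\in L^1(w)$. Let $D$ be the unit ball. Since $\delta_w<5/2$, we have $w(RD)\gtrsim R^{n-\delta}$ for $R\ge1$ and some $\delta<5/2$. As $w(RD)=o(R^{n/2})$, this forces $n\le4$, and so $w(RD)=o(R^2)$. Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(2D)$ equals $1$ on $D$. By \eqref{wKato} for $L^*$,
\[
|\av{h,\chi_R}|=|\av{f,(L^*)^{1/2}\chi_R}|\lesssim\|f\|_{L^2(w)}R^{-1}w(RD)^{1/2}\longrightarrow0.\qedhere
\]
\end{proof}

If $r_w=1$, we can take $q_1=q_0$ in the proof of Proposition~\ref{synth}. All constants are then uniform over $B\in\B(K)$. This proves (3)$\Rightarrow$(1) in Theorem~\ref{main}.

\section{Solutions with concentrated gradient}\label{s:conc}

\begin{theorem}\label{conc}
Given $\eta>0$, there are $K$ and $C$, depending only on $n$, $[w]_{A_2}$ and $\eta$, with the following property. Let $D$ be a normalized ball and let $E\subset D$ have positive measure. Then there are $B\in\B(K)$ and $u$ in the domain of $L$ such that $Lu=0$ in $8D$ and
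\begin{equation}\label{source}
\phi=(1+L)u\ \text{ vanishes outside }9D,\qquad\|\phi\|_{L^2(w)}\le C,
\end{equation}
while
\begin{equation}\label{lower}
\|\nabla u\|_{L^2(E,w)}\ge C^{-1}|E|^\eta.
\end{equation}
Moreover, given $B_0\in\B(K)$, we may impose either one of the following conditions.
\begin{enumerate}
\item $B=B_0$ outside $9D$.
\item $B=B_0$ on a given ball of radius at most $\rho$, where $\rho>0$ depends only on $n$, $[w]_{A_2}$, $\eta$ and a lower bound for $|E|$.
\end{enumerate}
\end{theorem}

A \emph{pair} $(u,F)$ consists of $u\in H^1(w)$ and $F\in L^2(w^{-1};\C^n)$. We attach to it the densities
\[
e=e(u,F)=\Re F\cdot\overline{\nabla u},\qquad m=m(u,F)=w|\nabla u|^2+w^{-1}|F|^2.
\]
Note that $|e|\le m$. We write $\tilde e,\tilde m$ for the densities of $(\tilde u,\tilde F)$, and so on. We call $(\tilde u,\tilde F)$ a \emph{variation} of $(u,F)$ in a ball $U$ if $\tilde u-u$ and $\tilde F-F$ have compact support in $U$ and $\dv(\tilde F-F)=0$. If also $\dv F=0$ in $U$, integration by parts gives
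\begin{equation}\label{null}
\int_U\tilde e\,dx=\int_Ue\,dx.
\end{equation}

The proof has three steps. We first show that a pair for which $e_-$ has small integral is close to a solution. We then construct variations that move energy onto a given set of fixed density. Finally we iterate along a tree of balls converging to $E$.

\subsection*{From pairs to solutions}
Fix $u_0\in C_c^\infty(9D)$ with $u_0=x_1$ on $8D$. Put $V=\one_{\R^n\setminus8D}$ and $\phi_0=Vu_0-w^{-1}\Delta u_0$. Then $\phi_0$ vanishes outside $9D\setminus8D$, and $\|\phi_0\|_{L^2(w)}\lesssim1$. Call a pair \emph{admissible} if
\[
-\dv F+Vuw=\phi_0w.
\]
The pair $(u_0,\nabla u_0)$ is admissible. An admissible pair has $\dv F=0$ in $8D$, and its variations in balls contained in $8D$ are admissible.

By \eqref{Sob}, the form $\av{B\nabla u,\nabla v}+\av{Vu,v}$ is coercive on $H^1(w)$. So each $B\in\B(K)$ has exactly one admissible pair with $F=wB\nabla u$, which we call the \emph{solution pair} of $B$. For this pair $Lu=0$ in $8D$ and $(1+L)u=\phi_0+\one_{8D}u$, so \eqref{source} holds. Our task is to choose $B$ so that \eqref{lower} holds.

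\begin{lemma}\label{correct}
Let $(\tilde u,\tilde F)$ be admissible, let $\Omega$ be measurable, and let $N\ge1$ be a bounded measurable function on $\Omega$. Suppose that a uniformly elliptic $B$ is given outside $\Omega$ and that $\tilde F=wB\nabla\tilde u$ there. Put
\[
\E=\int_\Omega\Big(\tilde e_-+\frac{\tilde m}N\Big)dx.
\]
Then $B$ can be defined on $\Omega$, with ellipticity constant $4N(x)$ at $x$, so that its solution pair satisfies $m\le17N^3e$ on $\Omega$ and
\[
\Big|\Big(\int_Ae\,dx\Big)^{1/2}-\Big(\int_A\tilde e_+dx\Big)^{1/2}\Big|\le5\E^{1/2}\qquad\text{for all measurable }A\subset\Omega.
\]
\end{lemma}

\begin{proof}
At a point of $\Omega$ write $\xi=\nabla\tilde u$, $\zeta=\tilde F/w$ and $e_0=\Re\zeta\cdot\bar\xi$. We take $B=\alpha I+S$, where $S$ is skew-Hermitian and $\alpha$ is a scalar. If $|\zeta|\ge N|\xi|$, let $\alpha=N$ and $S=0$. Otherwise put $\beta=e_0/|\xi|^2$ and $\tau=\zeta-\beta\xi$, and let
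\[
\alpha=\max\{|\beta|,1/N\},\qquad S=\frac{\tau\xi^*-\xi\tau^*}{|\xi|^2}+\frac{\tau^*\xi}{|\xi|^4}\,\xi\xi^*.
\]
Since $\Re\tau^*\xi=0$ and $|\tau|\le|\zeta|$, the matrix $S$ is skew-Hermitian, $S\xi=\tau$, and $\|S\|\le3N$. In both cases $1/N\le\alpha\le N$. This gives the ellipticity and the bound $m\le17N^3e$. We also have
\begin{equation}\label{pointwise}
\big|\alpha|\xi|^2-e_0\big|+\alpha^{-1}|\zeta-B\xi|^2\le6\Big((e_0)_-+\frac{|\xi|^2+|\zeta|^2}N\Big).
\end{equation}
Indeed, in the first case the left side is at most $6|\zeta|^2/N$. In the second, $\zeta-B\xi=(\beta-\alpha)\xi$ and $0\le\alpha-\beta\le\min\{2\alpha,\,2\beta_-+1/N\}$.

Let $(u,F)$ be the solution pair of $B$, and let $z=u-\tilde u$. Subtract the two equations and test with $z$. Dropping nonnegative terms, we get
\[
\int_\Omega\alpha|\nabla z|^2dw\le\Re\int_\Omega(\zeta-B\xi)\cdot\overline{\nabla z}\,dw.
\]
By \eqref{pointwise}, $\int_\Omega\alpha|\nabla z|^2dw\le6\E$, and $\int_A\alpha|\xi|^2dw$ differs from $\int_A\tilde e_+dx$ by at most $6\E$. Since $e=\alpha|\xi+\nabla z|^2w$ on $\Omega$ and $2\sqrt6<5$, the lemma follows.
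\end{proof}

\subsection*{Moving the energy}
The next lemma does not involve the weight. It uses in an essential way that $u$ is complex valued.

\begin{lemma}\label{flex}
Let $Y$ be an open annulus, let $\mathcal K\subset C^1(\overline Y)\times C(\overline Y;\C^n)$ be compact, and let $\kappa>0$. There is $C$ such that for each $(u,F)\in\mathcal K$ there are a Lipschitz function $\psi$ and a smooth field $Z$, compactly supported in $Y$, with $\dv Z=0$, $|\nabla\psi|+|Z|\le C$ and
\begin{equation}\label{flexeq}
\int_Ye(u+\psi,F+Z)_-\,dx<\Big(\int_Ye(u,F)\,dx\Big)_-+\kappa.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $(\psi,Z)$, condition \eqref{flexeq} is open in $(u,F)$. By compactness it suffices to treat a single pair $(u,F)$.

Let $Y'\Subset Y$ be an annulus with $|Y\setminus Y'|$ small. Interpolate $u$ linearly on a fine uniform triangulation, perturb the values at the vertices slightly, and use a cutoff. This gives $\psi$, with $\|\nabla\psi\|_\infty$ as small as we wish, such that $v=u+\psi$ is piecewise affine on $Y'$. With a generic perturbation, $\nabla\Re v$ and $\nabla\Im v$ are linearly independent on each simplex, and $v$ is nonconstant on each face of dimension $n-1$.

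Consider the real vector space of functions $\Re Z\cdot\overline{\nabla v}$, where $Z\in C_c^\infty(Y';\C^n)$ and $\dv Z=0$. We claim that its closure in $L^1(Y')$ contains every real function of integral zero. Let a real $\rho\in L^\infty(Y')$ annihilate this space. Testing with $Z=(\partial_kg)e_j-(\partial_jg)e_k$, for complex $g\in C_c^\infty(Y')$, shows that $\rho\nabla v$ is curl free. Inside a simplex this says that
\[
\nabla\rho\wedge\nabla\Re v=\nabla\rho\wedge\nabla\Im v=0,
\]
so $\rho$ is locally constant there. Across a face, the tangential part of $\rho\nabla v$ has no jump. The tangential part of $\nabla v$ has no jump and is nonzero, so $\rho$ has no jump. As $Y'$ remains connected after removing the faces of dimension $n-2$, $\rho$ is constant. The claim follows from the Hahn--Banach theorem.

We can therefore choose $Z$ so that $e(v,F+Z)$ is as close as we like in $L^1(Y')$ to the mean of $e(v,F)$ over $Y'$. If $|Y\setminus Y'|$ and $\|\nabla\psi\|_\infty$ are small enough, this gives \eqref{flexeq}.
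\end{proof}

\begin{lemma}\label{move}
Given $\theta,\kappa>0$ and $\Lambda\ge1$, there are $C_1=C_1(\theta)$ and $C_2=C_2(\theta,\kappa,\Lambda)$, which also depend on $n$ and $[w]_{A_2}$, with the following property. Let $U$ be a ball, and let $G\subset2U$ satisfy $|G|\ge\theta|U|$. Let $(u,F)$ be a pair with $\dv F=0$ and $e\ge0$ in $8U$, and suppose that
\[
P=\int_{5U}e\,dx>0,\qquad\int_{8U}m\,dx\le\Lambda P.
\]
Then there is a variation $(\tilde u,\tilde F)$ in $8U$ such that $\tilde e=P|G|^{-1}\one_G$ on $2U$ and
\[
\int_{8U}\tilde e_-dx\le\kappa P,\qquad\int_{2U}\tilde m\,dx\le C_1P,\qquad\int_{8U}\tilde m\,dx\le C_2P.
\]
\end{lemma}

\begin{proof}
We may assume that $U$ is normalized and $P=1$. For a matrix field $W$ write $(\dv W)^k=\sum_j\partial_jW^{jk}$. If $W$ is antisymmetric, then $\dv W$ is divergence free.

\emph{Step 1: smoothing.} The function
\[
m^*=w\,M(\one_{8U}\nabla u)^2+w^{-1}M(\one_{8U}F)^2
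\]
has integral at most $C\Lambda$. Let $\tau$ be the reciprocal of a large integer. There is $R\in\{5,5+\tau,\dots,6-\tau\}$ such that the shell $A=\{R\le|x|<R+\tau\}$ satisfies $\int_Am^*\lesssim\Lambda\tau$.

Let $\varphi_\tau$ be a standard radial mollifier supported in $\tau U$. Define
\[
k(x)=\frac{x}{|S^{n-1}||x|^n}\int_{|y|>|x|}\varphi_\tau(y)\,dy.
\]
Then $k$ is supported in $\tau\overline U$, $\dv k=\delta_0-\varphi_\tau$, and $|k|*|g|\lesssim\tau Mg$. Put $W^{jl}=k^j*F^l-k^l*F^j$. On $7U$ we have
\[
u-\varphi_\tau*u=\sum_jk^j*\partial_ju,\qquad F-\varphi_\tau*F=\dv W.
\]
Take $\chi\in C_c^\infty((R+\tau)U)$ with $\chi=1$ on $RU$ and $|\nabla\chi|\lesssim1/\tau$, and set
\[
u_1=u-\chi(u-\varphi_\tau*u),\qquad F_1=F-\dv(\chi W).
\]
This is a variation in $(R+\tau)U$, and $m_1\lesssim m^*$ on $8U$. Fix $\tau=\tau(\kappa,\Lambda)$ so that $\int_Am_1\le\kappa/4$. On $RU$ we have $(u_1,F_1)=(\varphi_\tau*u,\varphi_\tau*F)$. So $\nabla u_1$, $F_1$ and their derivatives are bounded there in terms of $\kappa$ and $\Lambda$. By the Poincar\'e lemma, $F_1=\dv W_1$ on $RU$, where $W_1$ is antisymmetric and obeys similar bounds.

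\emph{Step 2: the core.} Let $g=|G|^{-1}\one_G$, and let $p$ be the Newtonian potential with $\Delta p=g$. Define
\[
u_2=x_1+i\,\partial_1p,\qquad F_2=ie_1+ge_1-\nabla\partial_1p.
\]
Then $F_2=\dv W_2$, where $W_2^{jl}=\delta_{l1}\partial_j\hat p-\delta_{j1}\partial_l\hat p$ and $\hat p=p+ix_2^2/2$. Moreover,
\[
e(u_2,F_2)=(g-\partial_1^2p)+\partial_1^2p=g.
\]
The weighted Calder\'on--Zygmund inequality gives $\int_{3U}m(u_2,F_2)\le C_1(\theta)$. Since $\|g\|_{L^1}=1$ and $g$ vanishes outside $2U$, the derivatives of $u_2$ and $W_2$ are uniformly bounded on $6U\setminus3U$.

\emph{Step 3: gluing.} Take $\chi_1\in C_c^\infty(4U)$ equal to $1$ near $3\overline U$, and set
\[
u_3=u_1+\chi_1\big(u_2+u_1(0)-u_1\big),\qquad F_3=F_1+\dv\big(\chi_1(W_2-W_1)\big).
\]
This is a variation of $(u,F)$ in $(R+\tau)U$, and $e_3=g$ on $3U$. Let $Y=\{3<|x|<R\}$. By \eqref{null},
\[
\int_Ye_3\,dx=\int_{(R+\tau)U}e\,dx-\int_{3U}g\,dx-\int_Ae_1\,dx\ge-\frac\kappa4.
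\]
On $\overline Y$, the pair $(u_3-u_1(0),F_3)$ lies in a compact subset of $C^1\times C$ that is determined by $n$, $[w]_{A_2}$, $\kappa$ and $\Lambda$. Also $R$ takes only finitely many values. Apply Lemma~\ref{flex} with $\kappa/4$, and let $(\tilde u,\tilde F)=(u_3+\psi,F_3+Z)$. The integral of $\tilde e_-$ is at most $\kappa/2$ over $Y$, at most $\kappa/4$ over $A$, and zero over the rest of $8U$. The bounds for $\tilde m$ follow from those above and from $\int_{8U}(w+w^{-1})\lesssim1$.
\end{proof}

\subsection*{The iteration}
\begin{proof}[Proof of Theorem~\ref{conc}]
Fix $\mu\ge8^n$ with $\mu^{2\eta}\ge4$, and put $\theta=(2\cdot40^n\mu)^{-1}$. Let $\rho_j=\mu^j|E|/|D|$, and let $J$ be the least $j\ge0$ with $\mu\rho_j\ge1$. Then $\rho_J\le1$, so
\begin{equation}\label{depth}
4^{-J}\ge\mu^{-2\eta J}\ge(|E|/|D|)^{2\eta}.
\end{equation}

We first build a finite tree of balls. Each ball $U$ of generation $j$ carries a set $E_U\subset E\cap U$ with $|E_U|=\rho_j|U|$. The root is $D$, with $E_D=E$. Let $U$ have generation $j<J$. For each density point $x\in E_U$, take the largest ball $U'$ centered at $x$ with $|E_U\cap U'|=\mu\rho_j|U'|$. Its radius is at most $\mu^{-1/n}r(U)$, so $8U'\subset2U$. By Vitali's lemma we can select some of these balls so that the $8U'$ are disjoint and the $40U'$ cover almost all of $E_U$. By maximality,
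\[
\rho_j|U|\le\sum|E_U\cap40U'|\le40^n\mu\rho_j\sum|U'|.
\]
So finitely many selected balls have total measure at least $\theta|U|$. These are the children of $U$, and we put $E_{U'}=E_U\cap U'$.

Next we fix the constants, in this order. Let $\kappa=10^{-4}$. Let $N_0\ge\max\{1,C_1(\theta)/\kappa\}$ be large enough for the first step below. Put
\[
\Lambda=17\cdot8^nN_0^3,\qquad N_1=\max\{N_0,\,C_2(\theta,\kappa,\Lambda)/\kappa\},\qquad K=4N_1.
\]
For $0\le j\le J$ we construct $B_j\in\B(K)$ and a family $\mathcal G_j$ of balls of generation $j$. The solution pair of $B_j$ will satisfy, for every $U\in\mathcal G_j$,
\begin{equation}\label{ind}
m\le17N_0^3e\ \text{ on }8U,\qquad\int_{8U}e\,dx<8^n\int_{5U}e\,dx,
\end{equation}
and also $P_j:=\sum_{U\in\mathcal G_j}\int_{5U}e\,dx\ge4^{-j}$.

For $j=0$, apply Lemma~\ref{correct} to $(u_0,\nabla u_0)$ with $\Omega=9D$ and $N=N_0$. This pair vanishes outside $9D$, so there we may take any matrix in $\B(K)$. We have $\E\lesssim1/N_0$, and $\tilde e=1$ on $8D$. If $N_0$ is large, then $\int_{5D}e\ge|5D|/2$ and $\int_{8D}e\le2|8D|$. Thus $\mathcal G_0=\{D\}$ has the required properties.

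Suppose that $B_j$ and $\mathcal G_j$ are given, with $j<J$. The balls $8U$, $U\in\mathcal G_j$, are disjoint. In each of them apply Lemma~\ref{move} to the solution pair of $B_j$, with $G$ the union of the balls $5U'$ over the children $U'$ of $U$. This gives an admissible pair. Apply Lemma~\ref{correct} to it with $\Omega=\bigcup8U$, keeping $B_j$ outside $\Omega$. Take $N=N_0$ on $\bigcup2U$ and $N=N_1$ on the rest of $\Omega$. Call the resulting matrix $B_{j+1}$. By our choice of constants, $\E\le3\kappa P_j$, so $5\E^{1/2}\le P_j^{1/2}/4$. The integral of $\tilde e_+$ equals $P_j$ over both $\bigcup5U'$ and $\bigcup8U'$. Hence the solution pair of $B_{j+1}$ satisfies
\[
\sum_{U'}\int_{5U'}e\,dx\ge\frac{P_j}2,\qquad\sum_{U'}\int_{8U'}e\,dx\le2P_j.
\]
The first condition in \eqref{ind} holds for each child, because $8U'\subset2U$. The children that fail the second condition contribute at most $2\cdot8^{-n}P_j\le P_j/4$ to the first sum. Let $\mathcal G_{j+1}$ consist of the remaining children. Then $P_{j+1}\ge P_j/4$.

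At generation $J$ perform the same step once more, now with $G=E_U$. This is allowed since $\rho_J\ge1/\mu\ge\theta$. We obtain $B\in\B(K)$ whose solution pair satisfies
\[
K\int_E|\nabla u|^2dw\ge\int_Ee\,dx\ge4^{-J}/2.
\]
By \eqref{depth} this proves \eqref{lower}. The matrix outside $9D$ was arbitrary and was never changed, which gives (1).

For (2), replace $B$ by $B_0$ on a ball $\Sigma$ of radius at most $\rho$, and let $u'$ be the new solution. The energy estimate gives $\|\nabla(u'-u)\|_{L^2(w)}\lesssim\|\nabla u\|_{L^2(\Sigma,w)}$. Now $u=\int_0^\infty e^{-s}e^{-sL}\phi\,ds$. By $q_0$-locality, H\"older's inequality and $w\in RH_{1+\sigma}$, there is $b>0$ such that
\[
\|\nabla u\|_{L^2(\Sigma,w)}\lesssim\int_0^\infty e^{-s}s^{-1/2}\min\{1,\rho/\sqrt s\}^b\,ds.
\]
The right side tends to zero with $\rho$. So for small $\rho$, $u'$ satisfies \eqref{lower} with $2C$ in place of $C$.
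\end{proof}

\section{Necessity of the conditions}\label{s:nec}

In this section we assume (2) of Theorem~\ref{main} and prove (3).

\subsection*{Uniform constants}
Let $\Hz$ be the space of $g\in L^2(w)$ with bounded support and $\int g\,dw=0$. If $g\in\Hz$ is supported in a ball of radius $r$, then \eqref{Sob} and \eqref{wKato} give
\[
|\av{g,v}|\lesssim r\|g\|_{L^2(w)}\|(L^*)^{1/2}v\|_{L^2(w)},\qquad v\in H^1(w).
\]
Hence there is a unique $f=L^{-1/2}g\in H^1(w)$ with $L^{1/2}f=g$, and
\begin{equation}\label{inv}
\|f\|_{L^2(w)}\lesssim r\|g\|_{L^2(w)}.
\end{equation}
By hypothesis, the quantity
\[
\Gamma(B)=\sup\big\{\|\nabla L^{-1/2}g\|_{L^2}:g\in\Hz,\ \|g\|_{L^2}\le1\big\}
\]
is finite for every uniformly elliptic $B$. It is unchanged when we normalize a ball.

\begin{lemma}\label{baire}
For every $K$ there are $B_0\in\B(K)$ and $R\ge1$ such that $\Gamma(B)\le R$ whenever $B\in\B(K)$ and $|\{|x|<R:B(x)\ne B_0(x)\}|\le1/R$.
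\end{lemma}

\begin{proof}
The class $\B(K)$ is complete in the metric $\int|B-B'|e^{-|x|}dx$. By Baire's theorem it suffices to show that $\Gamma$ is lower semicontinuous. Let $B_j\to B$, and let $L_j$ be the corresponding operators. Fix $g\in\Hz$. The functions $f_j=L_j^{-1/2}g$ are bounded in $H^1(w)$. Passing to a subsequence, assume that $B_j\to B$ a.e.\ and $f_j\rightharpoonup f$.

By the energy estimate and dominated convergence, the resolvents of $L_j^*$ converge strongly to those of $L^*$. By the Cauchy integral formula, $\varphi(L_j^*)\to\varphi(L^*)$ strongly for $\varphi(z)=z^{1/2}/(1+z)$. We may thus pass to the limit in
\[
\av{f_j,\varphi(L_j^*)h}=\av{g,(1+L_j^*)^{-1}h},\qquad h\in L^2(w).
\]
This gives $L^{1/2}f=g$. Finally, $\|\nabla f\|_{L^2}\le\liminf\|\nabla f_j\|_{L^2}$.
\end{proof}

Fix $\eta>0$, take $K$ from Theorem~\ref{conc}, and take $B_0$ and $R$ from Lemma~\ref{baire}. Use option (1) of Theorem~\ref{conc} for small balls. For large balls use option (2), applied to the image of $\{|x|<R\}$ under normalization. We obtain the following statement.

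\smallskip
$(*)$ \emph{For each $\theta>0$ there is a compact set $I\subset(0,\infty)$ with this property. If $r(D)\notin I$, $E\subset D$ and $|E|\ge\theta|D|$, then, after normalizing $D$, the matrix in Theorem~\ref{conc} can be chosen with $\Gamma(B)\le R$. Alternatively, it can be chosen with $\Gamma(B^*)\le R$.}
\smallskip

Below, implicit constants may depend on $\eta$, $K$ and $R$, but not on $\theta$.

\subsection*{An approximation lemma}
Let $A_0=6n/\sigma$. For a ball $U$ and $0<\tau<1$ put
\[
G(U,\tau)=\{x\in U:\tau^{A_0}\le w(x)/w_U\le\tau^{-A_0}\}.
\]
Since $w\in RH_{1+\sigma}$, the set $G=G(U,\tau)$ satisfies $w(U\setminus G)\lesssim\tau^{6n}w(U)$. For small $\tau$, H\"older's inequality and \eqref{Sob} therefore give
\begin{equation}\label{trunc}
\|v-v_{G,w}\|_{L^2(U\setminus G,w)}\lesssim\tau^3r(U)\|\nabla v\|_{L^2(U,w)}.
\end{equation}
Put $A=A_0+n+2$. It is important that $A$ does not depend on $K$.

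\begin{lemma}\label{approx}
Let $D$ be normalized, let $B\in\B(K)$, and let $u$ satisfy \eqref{source}. For each $0<\tau<1$ there is $k\in\Hz$ such that
\[
\|L^{1/2}u-k\|_{L^2(w)}\lesssim\tau,\qquad\|k\|_{L^2}\lesssim\tau^{-A},
\]
and $|\av{f,k}|\lesssim\tau^{-A}\|\nabla f\|_{L^2}$ for all $f\in H^1(w)$.
\end{lemma}

\begin{proof}
Let $h=L^{1/2}u$. Since $u$ and $Lu$ are bounded in $L^2(w)$, \eqref{wKato} gives $\|h\|_{H^1(w)}\lesssim1$. We may assume that $\tau$ is small, since otherwise $k=0$ works. Put $T=\tau^{-2}$ and $U=TD$.

Write $h=2\pi^{-1/2}\int_0^\infty e^{-t^2L}Lu\,dt$. The integrand is $O(t^{-2})$ in $L^2(w)$, so the range $t>1/\tau$ contributes $O(\tau)$. By the Gaffney estimate, $Lu=\phi-\int_0^\infty e^{-s}e^{-sL}\phi\,ds$ has $L^2(w)$ norm $O(e^{-cT})$ outside $\frac12U$. By the same estimate, for $t\le1/\tau$ the integrand has norm $O(e^{-cT})$ outside $U$. Thus
\[
\|h\|_{L^2(\R^n\setminus U,w)}\lesssim\tau.
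\]
Let $G=G(U,\tau)$. By \eqref{trunc}, $\|h-h_{G,w}\|_{L^2(U\setminus G,w)}\lesssim\tau$. Take $\chi\in C_c^\infty(2U)$ with $0\le\chi\le1$, $\chi=1$ on $U$ and $|\nabla\chi|\lesssim1/T$. Then
\[
h_{G,w}\,w(U)=\av{u,(L^*)^{1/2}\chi}-\int_{U\setminus G}(h-h_{G,w})\,dw-\int_{\R^n\setminus U}h\chi\,dw,
\]
and each term on the right is $O(\tau\,w(U)^{1/2})$. So $k=(h-h_{G,w})\one_G\in\Hz$ satisfies $\|h-k\|_{L^2(w)}\lesssim\tau$.

Since $T^{-n}\lesssim w_U\lesssim T^n$, the definition of $G$ gives $\|k\|_{L^2}+\|kw\|_{L^2}\lesssim\tau^{-A_0/2-n}$. The last assertion follows from $\int k\,dw=0$ and the unweighted Poincar\'e inequality on $U$.
\end{proof}

\subsection*{Proof that $r_w=1$}
Fix $s>1$ and choose $\eta=1/(s(2A+2))$. We claim that there is $C_s$ such that, for each $0<\lambda<1$,
\begin{equation}\label{level}
|\{x\in D:w(x)\le\lambda w_D\}|\le C_s\lambda^s|D|
\end{equation}
for all balls $D$ whose radius lies outside a compact subset of $(0,\infty)$ depending on $s$ and $\lambda$.

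Call the set on the left $E$. We may assume that $|E|\ge\lambda^s|D|$. Normalize $D$, and take $B$ and $u$ from $(*)$ with $\Gamma(B)\le R$. Take $k$ from Lemma~\ref{approx}, and let $f=L^{-1/2}k$. Since $w\le\lambda$ on $E$, \eqref{lower} and \eqref{wKato} give
\[
|E|^\eta\lesssim\lambda^{1/2}\|\nabla f\|_{L^2}+\|\nabla(u-f)\|_{L^2(w)}\lesssim\lambda^{1/2}\tau^{-A}+\tau.
\]
The choice $\tau=\lambda^{1/(2A+2)}$ proves \eqref{level}. By doubling, \eqref{level} also holds for cubes.

We now remove the restriction on the size. Fix a small $\lambda$ and a cube $Q_0$. Define the successors of a cube $Q$ to be its maximal triadic subcubes $Q'$ with $w_{Q'}\le\lambda w_Q$. By doubling, $w_{Q'}\ge\lambda^2w_Q$. Off the successors, $w\ge\lambda w_Q$ a.e.\ in $Q$. On at least half of each successor, $w\le2\lambda w_Q$. So by \eqref{level},
\[
\sum|Q'|\le2C_s(2\lambda)^s|Q|\le\lambda^{s-1}|Q|,
\]
unless $\ell(Q)$ lies in a fixed compact subset of $(0,\infty)$. A nested chain of triadic cubes contains at most $N$ such exceptional cubes, with $N$ independent of $Q_0$. Hence the $j$th generation of successors of $Q_0$ has total measure at most $\lambda^{(s-1)(j-N)}|Q_0|$. Outside this generation, $w\ge\lambda^{2j}w_{Q_0}$ a.e. It follows that
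\[
\frac1{|Q_0|}\int_{Q_0}(w_{Q_0}/w)^m\,dx\lesssim1,\qquad0<m<\frac{s-1}2.
\]
As $s$ is arbitrary, $w\in A_p$ for every $p>1$.

\subsection*{Proof that $\delta_w\le2$}
Fix $\eta>0$ and $0<r<1$. Let $D'\subset D$ be balls with $r(D')=r\cdot r(D)$, and suppose that $r(D)$ lies outside the set $I$ that $(*)$ gives for $\theta=r^n$. Normalize $D$ and apply $(*)$ with $E=D'$, using its second alternative. After renaming the matrix, we have $B$ with $\Gamma(B)\le R$ and a function $u$ satisfying the conclusions of Theorem~\ref{conc} for $L^*$. By Caccioppoli's inequality and \eqref{lower},
\[
\|u-c\|_{L^2(2D',w)}\gtrsim r^{1+n\eta}\qquad\text{for every constant }c.
\]
Let $\tau=c_0r^{n\eta}$, where $c_0$ is a small constant. Put $G=G(2D',\tau)$ and $g=(u-u_{G,w})\one_G\in\Hz$. By \eqref{trunc} and the definition of $G$,
\[
\|g\|_{L^2(w)}\gtrsim r^{1+n\eta},\qquad\|g\|_{L^2}\lesssim\tau^{-A}w_{D'}^{-1/2}\|g\|_{L^2(w)},
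\]
with constants independent of $c_0$. Let $f=L^{-1/2}g$. By Lemma~\ref{approx} for $L^*$ and by \eqref{inv},
\begin{align*}
\|g\|_{L^2(w)}^2=\av{g,u}=\av{f,(L^*)^{1/2}u}&\lesssim\tau^{-A}\|\nabla f\|_{L^2}+\tau\|f\|_{L^2(w)}\\
&\lesssim\big(\tau^{-2A}w_{D'}^{-1/2}+\tau r\big)\|g\|_{L^2(w)}.
\end{align*}
For small $c_0$ the term $\tau r$ can be absorbed. Undoing the normalization, we get
\[
w_{D'}\le C_\eta\,r^{-2-2n\eta(1+2A)}w_D,
\]
with $C_\eta$ independent of $r$.

Now fix $r$ so small that $C_\eta\le r^{-\eta}$. Any two nested balls can be joined by a chain of nested balls in which consecutive radii have ratio $r$, except for one ratio in $[r,1]$. The last estimate applies at all but a bounded number of steps. Each remaining step costs a factor of at most $r^{-n}$. Hence $\delta_w\le2+\eta+2n\eta(1+2A)$, and we let $\eta\to0$.

\subsection*{Proof of \eqref{tail}}
Take $B=I$, so that $L=L^*$. Let $D$ be normalized, and let $\chi\in C_c^\infty(2D)$ be a fixed function equal to $1$ on $D$. We first show that
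\begin{equation}\label{bump}
\int_0^\infty\|\Psi_t\chi\|_{X_t^*}^2\frac{dt}t\lesssim1.
\end{equation}
Since $\delta_w\le2$, Lemma~\ref{gain} is available. For $t\le1$, \eqref{gain1} applied to the unit cubes that meet $2D$ gives
\[
\|\Psi_t\chi\|_{X_t^*}=t\|\Theta_t\nabla\chi\|_{X_t^*}\lesssim t\|\nabla\chi\|_{X_t^*}\lesssim t^a.
\]
For $t>1$, only boundedly many $Q\in\D_t$ meet $2D$. By H\"older's inequality and $q_0$-locality,
\[
|\av{\Psi_t\chi,g}|=|\av{\chi,\Psi_tg}|\lesssim w(tD)^{1/q_0}t^{-n/2}\|g\|_{X_t}.
\]
Since $r_w=1$, we have $w(tD)\lesssim t^{np}$ for some $p<q_0/2$. So $\|\Psi_t\chi\|_{X_t^*}$ decays like a power of $t$, and \eqref{bump} follows.

Let $g\in\Hz\cap L^2$ and $f=L^{-1/2}g$. By \eqref{repr}, \eqref{bump} and Proposition~\ref{grad},
\[
|\av{g,\chi}|=c_1\Big|\int_0^\infty\av{t^{-1}\Psi_tf,\Psi_t\chi}\frac{dt}t\Big|\lesssim\|\nabla f\|_{L^2}\le\Gamma(I)\|g\|_{L^2}.
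\]
Let $G_1\subset D$ and $G_2\subset\R^n\setminus2D$ be bounded sets of positive measure on which $w$ is bounded. Put $I_j=\int_{G_j}w^2dx$ and $g=w\one_{G_1}/I_1-w\one_{G_2}/I_2$. Then $g\in\Hz$, $\av{g,\chi}=1$ and $\|g\|_{L^2}^2=1/I_1+1/I_2$. Thus $\min\{I_1,I_2\}\lesssim1$. Letting $G_1$ and $G_2$ exhaust $D$ and $\R^n\setminus2D$ gives \eqref{tail}. This completes the proof of Theorem~\ref{main}.

\section{Power weights}\label{s:power}

In this section we prove Theorem~\ref{power}. Let $w=|x|^{-\gamma}$, $|\gamma|<n$. Then $r_w=1+\gamma_-/n$ and $\delta_w=\gamma_+$. If $\gamma<n/2$, then $w\in RH_2$. If $\gamma>n/2$, the second integral in \eqref{tail} obeys the required bound when $0\in\frac32D$, and the first one does otherwise. So \eqref{tail} holds for all $\gamma\ne n/2$.

Part (1) for $0\le\gamma\le2$ now follows from Theorem~\ref{main}. For $\gamma$ near $0$, and for $\gamma$ near $2$ when $n\ge3$, the constant $[w]_{A_2}$ is bounded in terms of $n$. The rest of part (1) therefore follows from Theorem~\ref{fixed} and Proposition~\ref{known}.

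For part (2), we first note that if \eqref{Kato} holds on $C_c^\infty$, then it holds for all $f\in H^1(w)$ with $\nabla f\in L^2$. Indeed, subtract from $f$ its mean over $\{R<|x|<2R\}$, cut off across this annulus, and mollify. By the Poincar\'e inequality on the annulus, where $w$ is essentially constant, this gives $f_j\in C_c^\infty$ with $\nabla f_j\to\nabla f$ in $L^2\cap L^2(w)$. Then $L^{1/2}f_j$ is Cauchy in $L^2$, and it converges to $L^{1/2}f$ in $L^2(w)$. So it suffices to find $f_N\in H^1(w)$ with $\nabla f_N\in L^2$ such that $\|L^{1/2}f_N\|_{L^2}$ is bounded and $\|\nabla f_N\|_{L^2}$ is not.

\subsection*{Explicit solutions}
Write $r=|x|$ and $d=n-\gamma$. Given $\nu\in\C\setminus\R$ with $\Re\nu>0$, choose $b$ with $\Re b>0$ and
\[
(n-1)b^{-2}=\nu^2-(d-2)^2/4.
\]
This is possible because the right side is not real. Define
\[
B=b\,\frac{x\otimes x}{r^2}+b^{-1}\Big(I-\frac{x\otimes x}{r^2}\Big),\qquad s=\nu-\frac{d-2}2,\qquad U=r^{s-1}x_1.
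\]
The matrix $B$ is uniformly elliptic. We also allow the \emph{radial case} $b=1$, $B=I$, $s=0$, $\nu=(d-2)/2$, $U=1$. In both cases a computation in polar coordinates shows that, for $x\ne0$,
\[
L\big(G(r)U\big)=-b\Big(G''+\frac{2\nu+1}rG'\Big)U.
\]
Hence the functions
\[
g_a=a^{-\nu-1}e^{-r^2/(4ba)}U,\qquad a>0,
\]
satisfy $\partial_ag_a=-Lg_a$ away from the origin. They belong to $H^1(w)$, and the equation holds weakly on $\R^n$. Indeed, the boundary term on $\{r=\rho\}$ is $O(\rho^{d/2+\Re\nu})$ because $x_1$ has mean zero on spheres, and it is $O(\rho^d)$ in the radial case. Thus $e^{-tL}g_a=g_{a+t}$, and
\[
L^{1/2}g_a=-\frac1{\sqrt\pi}\int_0^\infty\partial_ag_{a+t}\frac{dt}{\sqrt t}.
\]
Since $\Re(1/b)>0$, this gives, when $\Re\nu\ge-1/2$,
\begin{equation}\label{decay}
|L^{1/2}g_1|+r|\nabla L^{1/2}g_1|\lesssim r^{\Re s}(1+r)^{-2\Re\nu-3}.
\end{equation}
In the radial case $\nabla L^{1/2}g_1$ is also bounded. Finally,
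\begin{equation}\label{scale}
g_{Na}(x)=N^{s/2-\nu-1}g_a(x/\sqrt N).
\end{equation}

\subsection*{The case $\gamma<0$}
Take $\Re\nu=-\gamma/2$, so that $\Re s=1-n/2$. For $0<N<1$ let
\[
f_N=g_1-N^{\nu+1}g_N=\big(e^{-r^2/(4b)}-e^{-r^2/(4bN)}\big)U.
\]
Then $\nabla f_N\in L^2$. By \eqref{decay} and \eqref{scale}, $\|L^{1/2}f_N\|_{L^2}\le2\|L^{1/2}g_1\|_{L^2}<\infty$. As $N\to0$, $\nabla f_N\to\nabla g_1$ pointwise off the origin. But $\nabla g_1\notin L^2$, since $\nabla U$ is homogeneous of a degree with real part $-n/2$. By Fatou's lemma, $\|\nabla f_N\|_{L^2}\to\infty$.

\subsection*{The cases $\gamma>2$ and $\gamma=n/2$}
If $\gamma=n/2$, take the radial case. Otherwise take $\Re\nu=\gamma/2-1>0$. In both cases $\Re\nu=\gamma/2-1$ and $\Re s=\gamma-n/2$. For $N>1$ let
\[
f_N=\int_1^NL^{1/2}g_a\,da\in H^1(w),\qquad\text{so that}\qquad L^{1/2}f_N=g_1-g_N.
\]
By \eqref{scale}, $\|g_N\|_{L^2}=\|g_1\|_{L^2}<\infty$. By \eqref{decay} and the remark after it, $\nabla f_N\in L^2$. Moreover $\nabla f_N=\Phi_1-\Phi_N$, where
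\[
\Phi_a=\frac1{\sqrt\pi}\int_0^\infty\nabla g_{a+t}\frac{dt}{\sqrt t},\qquad a\ge0.
\]
These integrals converge absolutely for $x\ne0$. Pointwise, $\Phi_a\to0$ as $a\to\infty$ and $\Phi_a\to\Phi_0$ as $a\to0$.

Suppose that $\|\nabla f_N\|_{L^2}$ is bounded. Then $\Phi_1\in L^2$ by Fatou's lemma. By \eqref{scale},
\[
\|\Phi_a\|_{L^2(\{r>1\})}=\|\Phi_1\|_{L^2(\{r>a^{-1/2}\})}\longrightarrow0\qquad\text{as }a\to0,
\]
so $\Phi_0=0$ on $\{r>1\}$. This is false. In the radial case $\partial_rg_t<0$ for all $t$. In the other case $\Phi_0$ is the gradient of a nonzero multiple of $r^{-2\nu-1}U$. This completes the proof of Theorem~\ref{power}.

\end{document}
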